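\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pro}{\mathbb P}
\newcommand{\X}{\widetilde X}
\newcommand{\Def}{\mathrm{Def}^{\mathrm{QG}}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Degenerations of Godeaux surfaces and five curves on a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kazanova describes the boundary components of the moduli space of Godeaux surfaces given by a $\frac14(1,1)$ singularity. They parametrize surfaces with properly elliptic resolution, and they occur exactly for the torsion groups $0$, $\Z/2\Z$, $\Z/3\Z$ and $\Z/4\Z$. We give a simpler proof. One construction, starting from five rational curves on $\Pro^1\times\Pro^1$, produces all four groups. It needs no computer and no previously known Godeaux surface.
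\end{abstract}

\maketitle

\section{Introduction}

The moduli space of complex surfaces of general type with fixed $K^2$ and $\chi$ is compactified by the space $\Mbar_{K^2,\chi}$ of stable surfaces of Koll\'ar, Shepherd-Barron \cite{KSB} and Alexeev \cite{Ale}. Its most accessible boundary divisors come from surfaces with one singular point of Wahl type $\frac1{r^2}(1,ra-1)$. The first of these singularities is $\frac14(1,1)$, which is resolved by a single $(-4)$-curve.

\begin{defin}
A \emph{$\frac14(1,1)$ degeneration} $Y\leadsto X$ is a one-parameter $\Q$-Gorenstein smoothing, with general fiber $Y$, of a projective surface $X$ such that $K_X$ is ample and $X$ has exactly one singular point, of type $\frac14(1,1)$. A \emph{$\frac14(1,1)$ boundary component} is a divisor in the compactified moduli space of deformations of $Y$ whose general point is such an $X$.
\end{defin}

We consider Godeaux surfaces, the minimal surfaces of general type with $K^2=1$ and $p_g=q=0$. By work of Miyaoka \cite{Miy} and Reid \cite{Reid}, their first integral homology group is $\Z/k\Z$ with $1\leqslant k\leqslant5$. Motivated by Hacking's construction of exceptional bundles \cite{Ha13}, Kazanova \cite{Kaz} determined the values of $k$ for which there is a $\frac14(1,1)$ boundary component.

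Most of the difficulty lies in existence, which \cite{Kaz} treats one group at a time. For $\Z/4\Z$ it degenerates Reid's weighted complete intersections. For $\Z/3\Z$ it uses Reid's nine equations and a Macaulay2 calculation. For $0$ and $\Z/2\Z$ it quotes the constructions of Lee and Park \cite{LP} and of Keum, Lee and Park \cite{KLP}, which start from special elliptic fibrations on a rational surface and on an Enriques surface. These components were studied further by Coughlan and Urz\'ua \cite{CU} for $\Z/3\Z$ and $\Z/4\Z$, using Reid's equations, and by Dias, Rito and Urz\'ua \cite{DRU} for $\Z/2\Z$, using \cite{KLP} and computer algebra.

\subsection{Results}
We reprove the main theorem of \cite{Kaz} on the boundary of $\Mbar_{1,1}$. The vector bundles studied in that paper are not discussed here.

\begin{thm}[{\cite[Theorem 1.2]{Kaz}}]\label{main}
Let $Y\leadsto X$ be a $\frac14(1,1)$ degeneration of a Godeaux surface. Then the minimal resolution of $X$ is properly elliptic, and $H_1(Y,\Z)\neq\Z/5\Z$. Conversely, for each of the groups $0$, $\Z/2\Z$, $\Z/3\Z$, $\Z/4\Z$, the moduli space of Godeaux surfaces with that first homology group has a $\frac14(1,1)$ boundary component.
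\end{thm}

Kazanova's refinement, which lists the possible multiple fibers, is Theorem~\ref{cases} below.

The new part is the existence proof. On a quadric we take four rational curves $A_i$ with $\sum A_i\sim-2K$, and a fifth rational curve $C$. We mark four nodes $p_i\in A_i\cap A_{\sigma(i)}$, where $\sigma$ is a permutation. After blowing up, we contract $C$ to a $\frac14(1,1)$ point and the $A_i$ to singular points of index $r=3$ or $4$. Smoothing gives a Godeaux surface with the following first homology group.
\begin{equation}\label{table}
\begin{array}{c|cc}
 & \sigma=(12)(34) & \sigma=(1234)\\ \hline
r=3 & \Z/3\Z & 0\\
r=4 & \Z/4\Z & \Z/2\Z
\end{array}
\end{equation}
Ampleness, smoothability and the homology group each take one short calculation, which covers all four cases.

The method of contracting chains on a rational surface and smoothing, with obstructions controlled by logarithmic forms, is due to Lee and Park \cite{LP}. The idea of keeping one $\frac14(1,1)$ point unsmoothed is used in \cite{Kaz}. For $\sigma=(12)(34)$ the curves $A_1+A_2$ and $A_3+A_4$ span an elliptic pencil, and our configuration was suggested by Kawamata's degenerations of multiple fibers \cite{Kaw}. The closest earlier example we know is the rational stable $\Z/3\Z$-Godeaux surface of \cite[Theorem 1.3]{CU}. It was found inside Reid's family, has one $\frac14(1,1)$ and two $\frac19(1,2)$ points, and has a model given by a pencil of cubics.

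Section 2 recalls the general facts we use and proves the restrictions on $X$ and $Y$. There we keep Kazanova's strategy, based on the Hodge index theorem and the canonical bundle formula. Section 3 contains the construction.

\section{Wahl Degenerations}

Homology has integer coefficients, $\equiv$ denotes numerical equivalence, and $W^0$ is the smooth locus of a surface $W$. A chain $[b_1,\dots,b_s]$ is a chain of smooth rational curves with self-intersections $-b_1,\dots,-b_s$.

By a \emph{T-singularity of index $r$} we mean a cyclic quotient singularity $\frac1{dr^2}(1,dra-1)$ with $(a,r)=1$. We need only three:
\[
\tfrac14(1,1),\qquad \tfrac19(1,2),\qquad \tfrac1{32}(1,7).
\]
They have indices $2$, $3$, $4$ and are resolved by the chains $[4]$, $[5,2]$, $[5,3,2,2]$. We use two standard facts; see \cite[\S2.2]{HP} and \cite[\S\S3--4]{Ha12}.

\begin{enumerate}
\item[(T1)] The versal $\Q$-Gorenstein deformation of a T-singularity has a smooth base of dimension $d$ and a smooth general fiber. Its Milnor fiber is the quotient of the Milnor fiber of $A_{dr-1}$ by a free action of $\Z/r\Z$.
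\item[(T2)] Let $W$ be a projective surface with only T-singularities and $H^2(T_W)=0$. Then the map of versal $\Q$-Gorenstein deformation spaces $\Def(W)\to\prod_P\Def(P\in W)$ is smooth, where $P$ runs over the singular points. If $K_W$ is ample, the moduli space of stable surfaces near $[W]$ is the quotient of $\Def(W)$ by a finite group.
\end{enumerate}

Let $\Lambda_P$, $M_P$ and $r_P$ be the link, the Milnor fiber and the index of a T-singularity $P$. The Milnor fiber of $A_{dr-1}$ is simply connected and has connected boundary. So the cyclic group $H_1(\Lambda_P)$ maps onto $H_1(M_P)=\Z/r_P\Z$. A $\Q$-Gorenstein smoothing $Y$ of a projective surface $W$ with T-singularities is obtained by replacing the cone over each $\Lambda_P$ with $M_P$. The Mayer--Vietoris sequence therefore gives
\begin{equation}\label{MV}
H_1(Y)=H_1(W^0)\Big/\sum_P r_P\cdot\operatorname{im}H_1(\Lambda_P).
\end{equation}

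For the rest of this section $Y\leadsto X$ is a $\frac14(1,1)$ degeneration of a Godeaux surface, and $\pi\colon\X\to X$ is the minimal resolution, with exceptional curve $C$. We have $H_1(\X)=H_1(X)=H_1(X^0)/\operatorname{im}H_1(\Lambda_P)$. Hence by \eqref{MV}
\begin{equation}\label{quot}
H_1(\X)\text{ is the quotient of $H_1(Y)$ by a subgroup of order at most $2$.}
\end{equation}

\begin{prop}\label{elliptic}
The surface $\X$ is minimal and has Kodaira dimension $1$.
\end{prop}

\begin{proof}
Put $K=K_{\X}$ and $L=\pi^*K_X=K+\frac12C$. Then $L^2=K\cdot L=1$ and $K^2=0$. The singularity is rational, so $\chi(\OO_{\X})=\chi(\OO_Y)=1$ and $\chi(2K)=1$. Since $L$ is nef, $h^2(2K)=h^0(-K)=0$. Thus $h^0(2K)>0$, and the minimal model of $\X$ has nef canonical class.

Write $K=M+R$, where $M$ is the pullback of that class and $R$ is effective and exceptional. Suppose $R\neq0$. Then $M^2\geqslant K^2+1=1$, so $L\cdot M\geqslant1$ by the Hodge index theorem. Also $L\cdot R>0$, because $R$ contains a $(-1)$-curve and $L$ is positive on every curve except $C$. This contradicts $K\cdot L=1$. So $K$ is nef, $K^2=0$ and $K\not\equiv0$, which proves the claim.
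\end{proof}

\begin{thm}[{\cite[Theorem 2.3]{Kaz}}]\label{cases}
The elliptic fibration of $\X$ has base $\Pro^1$ and exactly two multiple fibers. If $m_1\leqslant m_2$ are their multiplicities and $n$ is the degree of $C$ over the base, then $\pi_1(\X)=\Z/\gcd(m_1,m_2)\Z$, and $(m_1,m_2;n)$ is one of
\[
(4,4;4),\quad(3,3;6),\quad(2,6;6),\quad(2,4;8),\quad(2,3;12).
\]
\end{thm}

\begin{proof}
By \eqref{quot} the group $H_1(\X)$ is finite cyclic, so the base is $\Pro^1$. Let $m_1\leqslant\dots\leqslant m_k$ be the multiplicities of the multiple fibers. Each divides $n$. For a minimal elliptic surface over $\Pro^1$ with $\chi(\OO)=1$ and fiber $F$ we have
\[
K_{\X}\equiv\Big(-1+\sum\big(1-\tfrac1{m_i}\big)\Big)F,\qquad
\pi_1(\X)=\langle\gamma_1,\dots,\gamma_k\mid\gamma_i^{m_i},\ \gamma_1\cdots\gamma_k\rangle;
\]
see \cite[V.12]{BHPV} and \cite[Chapter II, Theorem 2.3]{FM}. Since $K_{\X}\cdot C=2$, we get
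\[
\sum\big(1-\tfrac1{m_i}\big)=1+\tfrac2n .
\]
In particular $k\geqslant2$. If $k\geqslant3$, then $n\leqslant4$, and the only solutions are $(2,2,2;4)$ and $(2,2,2,2;2)$. For these $H_1(\X)$ is not cyclic. So $k=2$, and $n\geqslant m_2$ gives $1-\frac1{m_1}\leqslant\frac3{m_2}$. This leaves the five listed pairs together with $(2,2)$, $(2,5)$ and $(3,4)$. For the last three no integer $n$ solves the equation.
\end{proof}

\begin{cor}\label{five}
We have $H_1(Y)\neq\Z/5\Z$.
\end{cor}

\begin{proof}
Otherwise $H_1(\X)=\Z/5\Z$ by \eqref{quot}, whereas $\gcd(m_1,m_2)\leqslant4$.
\end{proof}

\section{Construction}

Fix $r\in\{3,4\}$ and $\sigma\in\{(12)(34),(1234)\}$. Put $I=\{1,2,3,4\}$ if $r=3$, and $I=\{1,3\}$ if $r=4$. In both cases $|I|(r-2)=4$.

\begin{lem}\label{curves}
On $Q=\Pro^1\times\Pro^1$ there are smooth rational curves $C,A_1,\dots,A_4$ and distinct points $p_i\in A_i\cap A_{\sigma(i)}$, $i=1,\dots,4$, with the following properties.
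\begin{enumerate}
\item[(a)] If $r=3$, then $C$ has bidegree $(2,1)$ and each $A_i$ has bidegree $(1,1)$. If $r=4$, the bidegrees are $(1,1)$ for $C$, $(0,1)$ for $A_1,A_3$, and $(2,1)$ for $A_2,A_4$.
\item[(b)] The divisor $A=\sum A_i\in|-2K_Q|$ has simple normal crossings.
\item[(c)] The curve $C$ meets $A$ exactly at the points $p_i$ with $i\in I$. There it meets $A_i$ transversally and $A_{\sigma(i)}$ with multiplicity $r-1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r=4$ take the graphs
\[
C\colon y=x,\quad A_1\colon y=0,\quad A_2\colon y=\frac{x}{x^2+1},\quad A_3\colon y=\infty,\quad A_4\colon y=\frac{x^2+1}{x}.
\]
The curves $A_1,A_3$ are disjoint. The pairs $A_1,A_2$ and $A_3,A_4$ meet over $x=0,\infty$, and the pairs $A_2,A_3$ and $A_4,A_1$ meet over $x=\pm\sqrt{-1}$. The curves $A_2,A_4$ meet over the four roots of $x^2+1=\pm x$. These are twelve distinct points and $\sum_{i<j}A_i\cdot A_j=12$, so (b) holds.

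Put $p_1=(0,0)$ and $p_3=(\infty,\infty)$. Choose $p_2\in A_2\cap A_{\sigma(2)}$ and $p_4\in A_4\cap A_{\sigma(4)}$ different from these. Then (c) follows from the identity $x-\frac{x}{x^2+1}=\frac{x^3}{x^2+1}$ and the symmetry $(x,y)\mapsto(1/x,1/y)$.

For $r=3$ take distinct points $p_1,\dots,p_4$ on a twisted cubic $C\subset\Pro^3$. Let $H_i$ be the plane which cuts the divisor $D_i=p_i+2p_{\sigma^{-1}(i)}$ on $C$. Let $Q$ be a general quadric containing $C$, and put $A_i=Q\cap H_i$. Then $Q$ is smooth, and (a) and (c) hold. The rest follows because these quadrics cut out $C$ as a scheme.
\begin{itemize}
\item A singular $A_i$ would be a pair of rulings, one of them spanned by a degree $2$ subdivisor of $D_i$. A general $Q$ contains none of these finitely many lines.
\item On the line $H_i\cap H_j$ the base scheme of the quadrics is $\min(D_i,D_j)$, which is reduced. By Bertini's theorem $Q$ meets this line in two distinct points, so $A_i$ and $A_j$ are transversal.
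\item Any three of the planes include a pair $H_i,H_{\sigma(i)}$, and the third misses $p_i$. So they have a single common point. It is not on $C$, since each $p_j$ lies on only two planes. Hence it is not on $Q$.\qedhere
\end{itemize}
\end{proof}

The divisor $A$ has twelve nodes. We call $p_1,\dots,p_4$ \emph{marked} and the other eight \emph{unmarked}. The curve $A_i$ contains $A_i\cdot(A-A_i)=A_i^2+4$ nodes, of which exactly two are marked. We define $\rho\colon S\to V\to Q$ in two steps, keeping the same names for strict transforms.

\emph{Step 1.} For each $i\in I$, blow up $r-1$ times along $C$, starting at $p_i$. This gives $V$. The successive exceptional curves $T_{i,1},\dots,T_{i,r-1}$ form a chain $[2,\dots,2,1]$, and we write $E_i=T_{i,r-1}$. By (c), among these curves $A_i$ meets only $T_{i,1}$, while $A_{\sigma(i)}$ and $C$ meet only $E_i$. The total transform of $A+C$ now has simple normal crossings.

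\emph{Step 2.} Blow up the eight unmarked nodes. This gives $S$, with new exceptional curves $G_1,\dots,G_8$.

The self-intersection numbers are as follows.
\begin{equation}\label{squares}
\begin{array}{c|cc|ccc}
 & \multicolumn{2}{c|}{r=3} & \multicolumn{3}{c}{r=4}\\
 & C & A_i & C & A_1,A_3 & A_2,A_4\\ \hline
\text{on }Q & 4 & 2 & 2 & 0 & 4\\
\text{on }V & -4 & -1 & -4 & -1 & 1\\
\text{on }S & -4 & -5 & -4 & -3 & -5
\end{array}
\end{equation}
Let $B\subset S$ be the union of $C$, the $A_i$, and the $T_{i,j}$ with $j\leqslant r-2$. Note that $p_2$ and $p_4$ are not blown up when $r=4$. So the connected components of $B$ are the $(-4)$-curve $C$ and, for each $i\in I$, the chain
\begin{align*}
(A_i,\,T_{i,1})&=[5,2] &&\text{if } r=3,\\
(A_{\sigma^{-1}(i)},\,A_i,\,T_{i,1},\,T_{i,2})&=[5,3,2,2] &&\text{if } r=4.
\end{align*}
Let $\pi\colon S\to W$ be the contraction of $B$. The surface $W$ has one point $P_0$ of type $\frac14(1,1)$, and its other singular points are T-singularities of index $r$. These singularities are rational, so $W$ is projective \cite{Art} and $H^1(\OO_W)=H^2(\OO_W)=0$.

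\begin{prop}\label{ample}
The divisor $K_W$ is ample and $K_W^2=1$.
\end{prop}

\begin{proof}
All sums over $T_{i,j}$ are taken over $i\in I$ and $1\leqslant j\leqslant r-1$. We have
\[
L:=\pi^*K_W=K_S+\tfrac12C+\big(1-\tfrac1r\big)A+\sum\big(1-\tfrac{j+1}r\big)T_{i,j}.
\]
Indeed, the terms added to $K_S$ are supported on $B$, and by adjunction the right side has degree $0$ on each component of $B$. The $(-1)$-curve $E_i$ meets $C$, $A_{\sigma(i)}$ and $T_{i,r-2}$, so
\[
L\cdot E_i=-1+\tfrac12+\big(1-\tfrac1r\big)+\tfrac1r=\tfrac12.
\]
Put $N=A+\sum(j+1)T_{i,j}$. The total transform of $A\subset Q$ is $N+2\sum G_k\sim-2\rho^*K_Q$, and $K_S=\rho^*K_Q+\sum G_k+\sum jT_{i,j}$. Hence $K_S\equiv-\frac12N+\sum jT_{i,j}$, and
\begin{equation}\label{eff}
L\equiv\tfrac12C+\big(\tfrac12-\tfrac1r\big)N.
\end{equation}
This divisor is effective with support $B\cup\bigcup E_i$, and each $E_i$ has coefficient $\frac{r-2}2$. Therefore $L^2=|I|(r-2)/4=1$.

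Every curve not contained in this support meets it. Indeed, each $G_k$ meets $A$, and any curve not contracted by $\rho$ meets $\rho^{-1}(C)=C\cup\bigcup T_{i,j}$, because $C$ is ample on $Q$. So $L$ is positive on every curve not contained in $B$, and $K_W$ is ample by the Nakai--Moishezon criterion.
\end{proof}

\begin{prop}\label{unobs}
We have $H^2(T_W)=0$.
\end{prop}

\begin{proof}
By Serre duality $H^2(T_W)^*=\Hom(T_W,\omega_W)$. So it suffices to show that every section $s$ of $\Omega^1\otimes\omega$ on $W^0=S\setminus B$ is zero.

Near a singular point, $s$ lifts to an invariant section on a punctured neighborhood of $0\in\C^2_{u,v}$, where the cyclic group acts diagonally. The lift extends over the origin, so it can be written as
\[
(f\,du+g\,dv)\otimes(du\wedge dv)=\Big(u^2vf\,\frac{du}u+uv^2g\,\frac{dv}v\Big)\otimes\Big(\frac{du}u\wedge\frac{dv}v\Big)
\]
with $f,g$ holomorphic. The invariant forms $du/u$ and $dv/v$ have logarithmic poles on the resolution, so their wedge product has at most simple poles. The functions $u^2vf$ and $uv^2g$ are invariant and vanish at the origin, so they vanish on the exceptional curves. Thus $s$ is a section of $\Omega^1_S(\log B)\otimes\omega_S$.

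Sections of a vector bundle on a smooth surface extend over finite sets. So $s$ gives a section of $\Omega^1_V(\log B_V)\otimes\omega_V$, where $B_V\subset V$ is the image of $B$. Its residue along $A_i$ is a section of $\omega_V|_{A_i}$. This bundle has degree $-2-A_i^2<0$ by \eqref{squares}, so $s$ has no pole along any $A_i$.

In the same way $s$ now gives a section of $\Omega^1_Q(\log C)\otimes\omega_Q$. Its residue along $C$ vanishes because $K_Q\cdot C<0$. Hence $s$ is a section of $\Omega_Q^1\otimes\omega_Q=\OO(-4,-2)\oplus\OO(-2,-4)$, and $s=0$.
\end{proof}

\begin{prop}\label{homology}
If $Y$ is a $\Q$-Gorenstein smoothing of $W$, then $H_1(Y)$ is the group given in \eqref{table}.
\end{prop}

\begin{proof}
Let $U=Q\setminus(A\cup C)$. The exact sequence of the pair $(Q,U)$ shows that $H_1(U)$ is generated by the meridians $a_1,\dots,a_4,c$ of the five curves, with one relation for each ruling:
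\begin{equation}\label{rulings}
\sum a_i+c=0,\qquad
\begin{cases}\sum a_i+2c=0&\text{if }r=3,\\ 2a_2+2a_4+c=0&\text{if }r=4.\end{cases}
\end{equation}
The surface $W^0$ is the union of $U$ and open parts of the curves $G_k$ and $E_i$. So $H_1(W^0)$ is the quotient of $H_1(U)$ by the meridians of these curves. The coefficients of $a_1,\dots,a_4,c$ in the meridian of an exceptional curve are its multiplicities in the total transforms of $A_1,\dots,A_4,C$. The new relations are therefore
\begin{align}
a_i+a_j&=0&&\text{if $A_i\cap A_j$ contains an unmarked node},\label{G}\\
a_i+(r-1)(a_{\sigma(i)}+c)&=0&&\text{for }i\in I.\label{E}
\end{align}
In all four cases $A_1\cap A_4$, $A_2\cap A_4$ and $A_2\cap A_3$ contain unmarked nodes. Hence $a_1=a_2=-a_3=-a_4$, and we call this element $a$. Now \eqref{rulings} reduces to $c=0$, and \eqref{E} for $i=1$ becomes $ra=0$.

If $\sigma=(12)(34)$, all points of $A_1\cap A_2$ and $A_3\cap A_4$ are marked. So \eqref{G} gives nothing more, and each relation \eqref{E} reads $ra=0$. Thus $H_1(W^0)=\Z/r\Z$.

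If $\sigma=(1234)$, one point of $A_1\cap A_2$ is unmarked, so $2a=0$. All the $a_i$ are then equal, and the remaining relations follow from $2a=ra=0$. Thus $H_1(W^0)=\Z/\gcd(2,r)\Z$.

Finally, the image of $H_1(\Lambda_{P_0})$ is generated by $c=0$. The other singular points have index $r$, and $r$ annihilates $H_1(W^0)$. So $H_1(Y)=H_1(W^0)$ by \eqref{MV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition~\ref{elliptic} together with Corollary~\ref{five}.

For the converse, choose $r$ and $\sigma$ according to \eqref{table}, and consider the versal $\Q$-Gorenstein deformation of $W$. By Proposition~\ref{ample} and semicontinuity, all nearby fibers have $K$ ample, $K^2=1$ and $h^1(\OO)=h^2(\OO)=0$. By Proposition~\ref{unobs}, (T1) and (T2), the base $\Def(W)$ is smooth and the singular points of $W$ can be smoothed independently. The smooth fibers $Y$ are therefore Godeaux surfaces, and they have the required first homology by Proposition~\ref{homology}.

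The space $\Def(P_0\in W)$ is a smooth curve germ. The preimage of its origin is a smooth divisor in $\Def(W)$. A general point of this divisor is a surface $X$ with $K_X$ ample whose only singularity is $\frac14(1,1)$, and a transversal disc through that point gives a degeneration $Y\leadsto X$. The image of the divisor in $\Mbar_{1,1}$ thus determines a $\frac14(1,1)$ boundary component.
\end{proof}

\begin{remark}
Since $c=0$ in $H_1(Y)$, all four degenerations satisfy $H_1(Y)\simeq H_1(X)$. This is the additional condition imposed in \cite{Kaz} for the application to exceptional vector bundles.
\end{remark}

\end{document}
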